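\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\Models}[1]{\llbracket #1\rrbracket^{<\omega}}
\newcommand{\bA}{\mathfrak{A}}
\newcommand{\bB}{\mathfrak{B}}
\newcommand{\bC}{\mathfrak{C}}
\newcommand{\bG}{\mathfrak{G}}
\newcommand{\bK}{\mathfrak{K}}
\newcommand{\bP}{\mathfrak{P}}
\newcommand{\bR}{\mathfrak{R}}
\newcommand{\bT}{\mathfrak{T}}
\newcommand{\bU}{\mathfrak{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\tend}{end}

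\title{The Joint Embedding Property for Horn Classes of Graphs\\ and for Permutation Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the joint embedding property is undecidable for universal Horn sentences about simple graphs, even if all clauses but one are fixed. The problem is undecidable within every finitely axiomatized Horn class of graphs that contains the path on four vertices, and trivial within every other such class. We also prove that the joint embedding property is undecidable for finitely based permutation classes. This answers a question of Ru\v{s}kuc from 2005.
\end{abstract}

\section{Introduction}

The finite structures that embed into a given relational structure form its \emph{age}. By a theorem of Fra\"iss\'e, the finite models of a satisfiable universal sentence in a finite relational signature form an age precisely when they have the \emph{joint embedding property} (JEP)~\cite{Hod93}. Whether an algorithm can recognize such sentences has been asked in at least two areas.

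In \emph{constraint satisfaction}, an infinite template is often specified by a universal sentence that defines its age. If the sentence is Horn, then the resulting problem can be solved by a Datalog program~\cite{BRS22}. One would therefore like to know which Horn sentences specify a template at all. The most basic case is that of undirected graphs.

In the theory of \emph{permutation patterns}, a permutation is a finite set with two linear orders, and the classes with the JEP are called \emph{atomic}. They are the classes that are not a union of two proper subclasses~\cite{Vat15}. Ru\v{s}kuc~\cite{Rus05} asked whether atomicity is decidable for classes given by finitely many forbidden patterns; see also~\cite[Question~1]{Bra21}.

Braunfeld~\cite{Bra19} proved that the JEP is undecidable for classes of graphs with finitely many forbidden induced subgraphs. His reduction chooses tiles by means of clauses that are not Horn. Bodirsky, Rydval, and Schrottenloher~\cite{BRS22} proved undecidability for Horn sentences, in a signature with one binary symbol for each terminal and non-terminal of a given grammar. Neither result covers Horn sentences about graphs. Towards Ru\v{s}kuc's question, Braunfeld~\cite{Bra21} proved undecidability for structures with three linear orders; to our knowledge, the case of two orders has remained open. Decidable cases include cographs~\cite{Car24} and permutations under consecutive containment~\cite{MR21}.

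We show that the JEP is undecidable for Horn sentences about simple graphs (Theorem~\ref{thm:graphs}). This strengthens the main results of both~\cite{BRS22} and~\cite{Bra19}. The graphs may be required to have arbitrarily large odd girth, and only one clause depends on the input. As a consequence, we determine exactly in which finitely axiomatized Horn classes of graphs, and over which signatures, the problem is decidable (Corollaries~\ref{cor:base} and~\ref{cor:signature}). We then answer Ru\v{s}kuc's question in the negative (Theorem~\ref{thm:perm}).

Both proofs use an idea from~\cite{BRS22}: a small structure starts a propagation along a computation encoded in a second structure, and the propagation ends in a contradiction. For graphs we combine this with Braunfeld's device of gadgets whose edges lie on short odd cycles, while the edges added in a joint embedding do not~\cite{Bra19}. Encoding relations by overlapping copies of patterns goes back to~\cite{Bra21}, where the third order prevents unintended copies. With two orders we allow such copies, and make them harmless by substituting one permutation for a suitable point of the other.

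\section{Preliminaries}

Signatures are finite and relational. Structures are denoted by $\bA,\bB,\dots$ and their domains by $A,B,\dots$. We write $\Models{\Phi}$ for the class of finite models of a sentence $\Phi$. A \emph{Horn clause} is an implication whose premise is a conjunction of atoms and whose conclusion is an atom or $\bot$. A \emph{universal Horn sentence} is a universally quantified conjunction of Horn clauses; we omit the quantifiers. As in~\cite{BRS22}, Horn clauses contain no equality atoms. Our hardness results hold a fortiori if equality is allowed. Universal Horn sentences are preserved under substructures and direct products. A \emph{graph} is an $\{E\}$-structure in which $E$ is symmetric and irreflexive.

A class has the JEP if any two of its members embed into a common member. It has the \emph{joint homomorphism property} (JHP) if any two of its members map homomorphically to a common member. For $\Models{\Phi}$ with $\Phi$ universal, the common member can be restricted to the union of the two images. Hence both properties are in $\Pi^0_1$, that is, co-recursively enumerable~\cite{Bra19}.

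We reduce from the halting problem for the following variant of Post's tag systems.

\begin{definition}
A \emph{queue machine} is a tuple $\cM=(\Sigma,\delta,\varepsilon,H)$, where $\Sigma$ is a finite alphabet, $\delta\colon\Sigma^2\to\Sigma$, $\varepsilon\colon\Sigma^2\to\{0,1\}$, and $H\subseteq\Sigma$. Its \emph{run} on an input $w=a_0\dots a_k$ with $k\geq1$ is defined by $p(k)=0$ and
\[
a_{i+1}=\delta(a_i,a_{p(i)}),\qquad p(i+1)=p(i)+\varepsilon(a_i,a_{p(i)})\qquad(i\geq k).
\]
The machine \emph{halts} on $w$ if $a_n\in H$ for some $n\geq k$.
\end{definition}

Note that the \emph{pointer} $p$ is non-decreasing and satisfies $p(i)<i$.

\begin{lemma}\label{lem:queue}
Non-halting of queue machines is $\Pi^0_1$-hard in each of the following settings.
\begin{enumerate}
\item The machine is a suitable fixed machine, and the input varies.
\item The machine varies, and the input is a word $a_0a_1$ such that $a_0\neq a_1$, neither letter is in $H$, and $a_0$ is not a value of $\delta$.
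\end{enumerate}
\end{lemma}

\begin{proof}
Fix a universal Turing machine whose initial state is not halting. Write its configurations as words $c=c_1\dots c_n$ over an alphabet $\Gamma$ with a blank $\square$, where the scanned cell also carries the state. There is a function $f$ such that the next configuration is $c'=c'_1\dots c'_{n+2}$ with $c'_j=f(c_{j-2},c_{j-1},c_j)$, missing entries being blank.

A letter of the queue machine consists of a symbol from $\Gamma\cup\{\#\}$, a memory from $\Gamma^2$, and a counter from $\{0,1,2\}$. Let $(\alpha,\beta)$ be the memory of the last letter and let $\gamma$ be the symbol under the pointer. If $\gamma\in\Gamma$, the machine appends $f(\alpha,\beta,\gamma)$ with memory $(\beta,\gamma)$ and counter $0$, and advances the pointer. If $\gamma=\#$ and the counter of the last letter is below $2$, it appends $f(\alpha,\beta,\square)$ with memory $(\beta,\square)$ and the incremented counter, and does not advance. Otherwise it appends $\#$ with blank memory and counter $0$, and advances. On input $c\#$ with blank memories and zero counters, the symbols of the run spell $c\#c'\#c''\#\cdots$. Let $H$ consist of the letters whose symbol carries the halting state. This proves the first item.

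For the second, let $b_0\dots b_k$ be such an input. Add new letters $\hat0,\dots,\hat k$ outside $H$, and put $\delta(\hat\imath,\hat0)=\widehat{i+1}$ and $\varepsilon(\hat\imath,\hat0)=0$ for $i<k$. In all other cases $\delta$ and $\varepsilon$ treat $\hat\imath$ as $b_i$. On input $\hat0\hat1$, the new machine writes $\hat0\dots\hat k$ and then continues as the old one.
\end{proof}

\section{Universal Horn Sentences and Graphs}

This section contains two preparatory results. The first shows that a finitely axiomatized Horn class of graphs is either very small or contains all graphs of large odd girth. Facts of this kind are known from work on quasivarieties of graphs~\cite{NP78,Cai95}, and we include a proof. Let $\bK_2$ be a single edge and let $\bP_4$ be the path with vertices $1,2,3,4$.

\begin{proposition}\label{prop:base}
Let $\Phi$ be a universal Horn sentence with at most $N$ variables, all of whose models are graphs.
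\begin{enumerate}
\item If $\bP_4\models\Phi$, then every graph without odd cycles of length at most $N$ satisfies $\Phi$.
\item If $\bP_4\not\models\Phi$, then $\Models{\Phi}$ is closed under disjoint unions.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that an assignment violates a Horn clause. Its composition with a homomorphism violates the clause too, provided that the conclusion is $\bot$, or that it is $E(u,v)$ and the images of $u$ and $v$ remain non-adjacent.

For the first item, a violation in a graph of the given kind takes place in a bipartite induced subgraph. If the conclusion is $\bot$, or if $u$ and $v$ are on the same side, map this subgraph to an edge of $\bP_4$. Otherwise map $u$ to $1$, the rest of its side to $3$, $v$ to $4$, and the rest of its side to $2$. In both cases we get a violation in $\bP_4$.

For the second item, suppose first that no model has an edge. If there is a non-empty model, then a single vertex is a model, and hence so is every edgeless graph. Now suppose that some model has an edge, so that $\bK_2\models\Phi$. In every model $\bA$, the ends of each walk $a,b,c,d$ are adjacent, since otherwise $(a,0),(b,1),(c,0),(d,1)$ induce $\bP_4$ in $\bA\times\bK_2$. Thus $\bA$ is a disjoint union of complete bipartite graphs and isolated vertices. Conversely, any two non-adjacent vertices of such a graph are identified by some homomorphism to $\bK_2$, so every such graph satisfies $\Phi$.
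\end{proof}

The second result provides our only gadget for graphs. It is a variant of the standard constructions of rigid graphs in~\cite{HN04}.

\begin{lemma}\label{lem:gadget}
Let $m\geq1$ be odd, let $g=3m$, and let $J$ be a non-empty finite set. There are a finite connected graph $\bR$, an automorphism $\rho$ of $\bR$, and vertices $r_j$ for $j\in J$ such that
\begin{enumerate}
\item the shortest cycles of $\bR$ have length $g$, and every edge lies on one of them;
\item the only endomorphisms of $\bR$ are the identity and $\rho$;
\item the $2|J|$ vertices $r_j$ and $\rho(r_j)$ have pairwise distance at least $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=12|J|+7$. Let $\bG$ be the graph on $\mathbb{Z}_n$ in which two vertices are adjacent if they differ by $1$ or $2$, except that $1$ and $-1$ are not adjacent. Its triangles are $D_i=\{i-1,i,i+1\}$ for $1\leq i\leq n-1$. They cover all edges, and consecutive ones share an edge.

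A proper $3$-colouring would give the same colour to $0,3,\dots,n-1$. So $\bG$ is not $3$-colourable. After deleting any vertex, number the other vertices along the cycle, starting next to the deleted one. Since $3$ divides $n-1$, the residues modulo $3$ form a proper colouring. Hence every endomorphism of $\bG$ is surjective, and thus an automorphism. The edges that lie in two triangles form the path $1,2,\dots,n-1$. So the only automorphisms are the identity and $i\mapsto-i$.

Obtain $\bR$ by replacing each edge of $\bG$ with a path of length $m$. Call the vertices of $\bG$ \emph{old}. Let $\rho$ extend $i\mapsto -i$, and let the $r_j$ be the old vertices $6,12,\dots,6|J|$. The first and third items are immediate.

Let $h$ be an endomorphism of $\bR$. As $g$ is odd, $h$ maps each subdivided triangle bijectively onto a subdivided triangle. The three vertices of $D_i$ go to three equally spaced vertices, so either all or none of their images are old. The same alternative holds for every $i$, because consecutive triangles intersect.

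Suppose that none of the images are old. The two common vertices of $D_i$ and $D_{i+1}$ then go to interior vertices of two different subdivided edges, and two edges of $\bG$ lie in at most one common triangle. So all subdivided triangles have the same image, and all old vertices go to the same three equally spaced vertices of it. This is a proper $3$-colouring of $\bG$, a contradiction. Therefore $h$ restricts to an endomorphism of $\bG$, and this restriction determines $h$.
\end{proof}

\section{Undecidability of the JEP for Graphs}

The sentence in our reduction has three parts. The first controls short walks. The second forces the run of a queue machine to be written along certain paths. The third makes a special vertex adjacent to all vertices of such a path, and forbids it to reach a halting letter. The edges required by the third part will lie on no short odd cycle, and so will be invisible to the second part.

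\begin{theorem}\label{thm:graphs}
For every $g_0\geq3$ there is a universal Horn sentence $\Phi_0$, all of whose models are graphs without odd cycles of length less than $g_0$, such that the following problem is $\Pi^0_1$-complete.

\medskip\noindent
\textup{INPUT:} A Horn clause $\psi$ over $\{E\}$.\\
\textup{QUESTION:} Does $\Models{\Phi_0\wedge\psi}$ have the JEP?

\medskip\noindent
The same holds for the JHP.
\end{theorem}

\begin{proof}
Fix the machine $\cM$ from the first item of Lemma~\ref{lem:queue}, and an odd $m$ with $g=3m\geq g_0$. Let $\sigma$ consist of the unary symbols $U$ and $L_a$ for $a\in\Sigma$, and the binary symbols $S$ and $P$. Apply Lemma~\ref{lem:gadget} with
\[
J=\{X,Y\}\cup\{K^+,K^-\mid K\in\sigma\}.
\]

\paragraph{Defining relations in graphs.}
A \emph{copy} in a graph $\bA$ is a homomorphism $h\colon\bR\to\bA$. We say that $h$ is a copy \emph{at} $h(r_X)$. A vertex has \emph{colour} $j\in J$ if it equals $h(r_j)$ for some copy $h$. We define the \emph{$\sigma$-relations} of $\bA$ as follows.
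\begin{itemize}
\item $L_a(x)$ holds if $E(h(r_{L_a^+}),h(r_{L_a^-}))$ for some copy $h$ at $x$.
\item For $K\in\{S,P\}$, $K(x,x')$ holds if $E(h(r_{K^+}),h'(r_{K^-}))$ for some copies $h$ at $x$ and $h'$ at $x'$.
\item $U(y)$ holds if $E(h(r_{U^+}),h(r_{U^-}))$ for some copy $h$ with $h(r_Y)=y$.
\end{itemize}
Colours and $\sigma$-relations are defined by existentially quantified conjunctions of $E$-atoms. They are therefore preserved by homomorphisms, and may be used in premises of Horn clauses.

We also use $L_a$ and $P$ in conclusions. This abbreviates the Horn clause that has the required copies in its premise, with fresh variables, and the defining edge as its conclusion. In other words, the edge is demanded for \emph{all} copies at the given vertices. In each such use, the premise will imply that these vertices have colour $X$. Hence the Horn clause entails the implication as written.

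\paragraph{Encoding the machine.}
The sentence $\Phi_0$ first states the following, each item by finitely many Horn clauses.
\begin{itemize}
\item[(G1)] $E$ is symmetric, and there is no closed walk of odd length less than $g$.
\item[(G2)] No vertex has two different colours.
\item[(G3)] A walk of length less than $g$ whose ends have colours in $\{X,Y\}$ has odd length if and only if these colours differ.
\end{itemize}
For $a,b\in\Sigma$, let $\theta_{ab}$ be $L_a(x)\wedge P(x,z)\wedge L_b(z)\wedge S(x,x')$. The remaining clauses of $\Phi_0$ are
\begin{align}
L_a(x)\wedge L_b(x)&\Rightarrow\bot &&\text{if }a\neq b,\label{eq:unique}\\
\theta_{ab}&\Rightarrow L_{\delta(a,b)}(x'),\label{eq:letter}\\
\theta_{ab}&\Rightarrow P(x',z)&&\text{if }\varepsilon(a,b)=0,\label{eq:stay}\\
\theta_{ab}\wedge S(z,z')&\Rightarrow P(x',z')&&\text{if }\varepsilon(a,b)=1,\label{eq:move}\\
U(y)\wedge E(y,x)\wedge S(x,x')&\Rightarrow E(y,x'),\label{eq:spread}\\
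U(y)\wedge E(y,x)\wedge L_a(x)&\Rightarrow\bot&&\text{if }a\in H.\label{eq:stop}
\end{align}
For an input $w=a_0\dots a_k$, put
\[
\iota_w(x_0,\dots,x_k)\coloneqq P(x_k,x_0)\wedge\bigwedge_{i\leq k}L_{a_i}(x_i)\wedge\bigwedge_{i<k}S(x_i,x_{i+1}),
\]
and let $\psi_w$ be the clause $U(y)\wedge\iota_w(x_0,\dots,x_k)\Rightarrow E(y,x_k)$. We set $\Phi\coloneqq\Phi_0\wedge\psi_w$.

\begin{claim}\label{cl:graph-halt}
If $\cM$ halts on $w$, then $\Models{\Phi}$ does not have the JHP.
\end{claim}

\begin{proof}
Choose $n\geq k$ with $a_n\in H$. Let $\bA$ consist of disjoint graphs $\bR_0,\dots,\bR_n$ isomorphic to $\bR$ and the following additional edges, called \emph{links}:
\begin{itemize}
\item from $r_{L_{a_i}^+}$ to $r_{L_{a_i}^-}$ in $\bR_i$, for $i\leq n$;
\item from $r_{S^+}$ in $\bR_i$ to $r_{S^-}$ in $\bR_{i+1}$, for $i<n$;
\item from $r_{P^+}$ in $\bR_i$ to $r_{P^-}$ in $\bR_{p(i)}$, for $k\leq i\leq n$.
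\end{itemize}
Let $\bB$ be $\bR$ with a single link from $r_{U^+}$ to $r_{U^-}$.

A cycle of $\bA$ that consists of links alternates between the superscripts $+$ and $-$, so it is even. A cycle with both links and other edges contains a path in some $\bR_i$ between two different ends of links, so it is longer than $g$. Hence every odd cycle of length at most $g$ is a cycle of some $\bR_i$, and (G1) holds. Moreover, no copy maps an edge to a link. As $\bR$ is connected, the copies in $\bA$ are the inclusions of the $\bR_i$ and their compositions with $\rho$.

The vertices of colour $j$ are therefore $r_j$ and $\rho(r_j)$ in each $\bR_i$, which gives (G2). A vertex of colour $X$ or $Y$ has distance at least $g$ from every other coloured vertex, including all ends of links. So the walks considered in (G3) are closed, and they are even by (G1).

Two coloured vertices are adjacent only if they are joined by a link. Let $x_i$ be the vertex $r_X$ of $\bR_i$. It follows that the only $\sigma$-facts of $\bA$ are $L_{a_i}(x_i)$ for $i\leq n$, $S(x_i,x_{i+1})$ for $i<n$, and $P(x_i,x_{p(i)})$ for $k\leq i\leq n$. The only copy at $x_i$ is the inclusion of $\bR_i$. Thus \eqref{eq:unique}--\eqref{eq:move} hold by the definition of a run. The other clauses hold because $U$ is empty. The same argument shows that $\bB$ satisfies (G1)--(G3) and that its only $\sigma$-fact is $U(r_Y)$. So $\bA$ and $\bB$ are models of $\Phi$.

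Suppose that both map homomorphically to a model of $\Phi$. By $\psi_w$, the image of the vertex $r_Y$ of $\bB$ is adjacent to the image of $x_k$. By \eqref{eq:spread}, it is adjacent to the image of $x_n$. This contradicts \eqref{eq:stop}.
\end{proof}

\paragraph{Constructing joint embeddings.}
For a model $\bA$ of $\Phi$, let $Z(\bA)$ be the set of all vertices $x_n$, $n\geq k$, for which there is a sequence $x_0,\dots,x_n$ satisfying $\iota_w(x_0,\dots,x_k)$ and $S(x_i,x_{i+1})$ for all $i<n$. These vertices have colour $X$.

\begin{claim}\label{cl:graph-run}
If $\cM$ does not halt on $w$, then no vertex of $Z(\bA)$ satisfies $L_a$ for any $a\in H$.
\end{claim}

\begin{proof}
Take a sequence as above. Since $p(i)<i$, induction on $i$ using \eqref{eq:letter}--\eqref{eq:move} gives $L_{a_i}(x_i)$ and $P(x_i,x_{p(i)})$ for $k\leq i\leq n$. Now $a_n\notin H$, and \eqref{eq:unique} applies.
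\end{proof}

\begin{claim}\label{cl:graph-jep}
If $\cM$ does not halt on $w$, then $\Models{\Phi}$ has the JEP.
\end{claim}

\begin{proof}
Let $\bB_1,\bB_2\in\Models{\Phi}$ be disjoint. Obtain $\bC$ from their union by adding, for $i=1,2$, a \emph{new} edge between each vertex that satisfies $U$ in $\bB_i$ and each vertex of $Z(\bB_{3-i})$. Both $\bB_1$ and $\bB_2$ are induced subgraphs of $\bC$. We verify that $\bC\models\Phi$.

For the moment, compute the colour of a vertex in the graph $\bB_i$ that contains it. Each new edge joins the colours $X$ and $Y$. Consider a walk in $\bC$ of length less than $g$ whose ends have colours in $\{X,Y\}$. It splits into new edges and walks of the same kind inside $\bB_1$ or $\bB_2$. Each piece obeys the parity rule of (G3), so the whole walk does.

Now consider a closed walk of length at most $g$ through a new edge. Removing one traversal of this edge leaves a walk between the colours $X$ and $Y$, which is odd. So the closed walk is even. This proves (G1), and shows that no copy in $\bC$ uses a new edge. As $\bR$ is connected, every copy in $\bC$ is a copy in $\bB_1$ or in $\bB_2$. Hence the colours in $\bC$ are the original ones, and (G2) and (G3) hold.

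By (G2), a new edge has no end of colour $K^+$ or $K^-$ for $K\in\sigma$. So each $\sigma$-relation of $\bC$ is the union of the corresponding relations of $\bB_1$ and $\bB_2$. The premises of \eqref{eq:unique}--\eqref{eq:move} are connected, so every instance of them lies in one $\bB_i$, where the clause holds.

Consider an instance of the premise of \eqref{eq:spread} or \eqref{eq:stop}. If the edge $yx$ is not new, then the instance again lies in one $\bB_i$. If it is new, then $x$ is its end of colour $X$. So $x\in Z(\bB_i)$ and $y\in B_{3-i}$ for some $i$. For \eqref{eq:spread} we get $x'\in Z(\bB_i)$, so $yx'$ is a new edge. For \eqref{eq:stop} we get a contradiction to Claim~\ref{cl:graph-run}.

Finally, a tuple that satisfies $\iota_w$ in $\bC$ does so in one $\bB_i$, and then $x_k\in Z(\bB_i)$. A vertex $y$ satisfying $U$ is adjacent to $x_k$, by $\bB_i\models\psi_w$ if $y\in B_i$ and by a new edge otherwise.
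\end{proof}

Since the JEP implies the JHP, Claims~\ref{cl:graph-halt} and~\ref{cl:graph-jep} show that $w\mapsto\psi_w$ reduces non-halting of $\cM$ to both problems.
\end{proof}

The theorem leads to two complete classifications.

\begin{corollary}\label{cor:base}
Fix a universal Horn sentence $\Psi$ all of whose models are graphs. Consider the problem whether $\Models{\Psi\wedge\Phi}$ has the JEP, for a given universal Horn sentence $\Phi$ over $\{E\}$. If $\bP_4\models\Psi$, then this problem is $\Pi^0_1$-complete. Otherwise the answer is always yes.
\end{corollary}

\begin{proof}
If $\bP_4\models\Psi$, apply Theorem~\ref{thm:graphs} with $g_0$ larger than the number of variables of $\Psi$. Then $\Phi_0$ entails $\Psi$ by the first item of Proposition~\ref{prop:base}. Otherwise apply the second item to $\Psi\wedge\Phi$.
\end{proof}

\begin{corollary}\label{cor:signature}
Fix a signature $\tau$. The JEP for universal Horn $\tau$-sentences is $\Pi^0_1$-complete if $\tau$ has a symbol of arity at least two, and decidable otherwise.
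\end{corollary}

\begin{proof}
If $Q\in\tau$ has arity at least two, replace each atom $E(u,v)$ in $\Phi_0\wedge\psi_w$ by $Q(u,v,\dots,v)$. Claim~\ref{cl:graph-halt} carries over directly. For Claim~\ref{cl:graph-jep}, take the disjoint union of the two $\tau$-structures and add the tuples that represent new edges. Each such tuple meets both structures, so both remain substructures.

If all symbols are unary, then the truth of a sentence without equality depends only on which of the $2^{|\tau|}$ atomic types of elements are realized. The JEP holds if and only if the sets of types realized by models are closed under union, which can be checked.
\end{proof}

\section{Undecidability of the JEP for Permutations}

A \emph{permutation} is a finite set of points with a horizontal and a vertical linear order. We write $<$ for the horizontal one. A class is \emph{finitely based} if it consists of the permutations that embed no member of a finite set, its \emph{basis}. From a universal sentence with $N$ variables that defines a class of permutations, one computes a basis by listing the permutations with at most $N$ points that violate it.

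An \emph{interval} is a set of points that is convex in both orders. A permutation is \emph{simple} if each of its proper intervals has at most one point; see~\cite{AA05}. For $v\in A$ and non-empty $\bB$, the \emph{substitution} $\bA[v\coloneqq\bB]$ replaces the point $v$ by an interval isomorphic to $\bB$. Let $\pi$ be the map that contracts this interval back to $v$. If a set $V$ induces a simple permutation in $\bA[v\coloneqq\bB]$, then $V\cap B$ is an interval of it. Hence
\begin{equation}\label{eq:simple}
V\subseteq B,\quad\text{or}\quad |V\cap B|\leq1\text{ and $\pi$ embeds $V$ into $\bA$.}
\end{equation}

In the reduction, copies of certain simple permutations forbid a permutation $\bU$ to occur in certain vertical strips. The strips can cover everything only by spelling out a halting run. If they do not, then we can substitute $\bU$, or any other member of the class, for an uncovered point.

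\begin{theorem}\label{thm:perm}
The following problem is $\Pi^0_1$-complete.

\medskip\noindent
\textup{INPUT:} A finite set of permutations.\\
\textup{QUESTION:} Does the permutation class with this basis have the JEP?
\end{theorem}

\begin{proof}
Let $\cM$ and $a_0a_1$ be as in the second item of Lemma~\ref{lem:queue}. We may assume that $\Sigma=\{1,\dots,s\}$. Put $\ell=s+12$.

\paragraph{Encoding letters by simple permutations.}
The \emph{alternation of order $q$} has the points $\alpha_1<\dots<\alpha_q<\beta_1<\dots<\beta_q$, where $\alpha_i$ has height $2(q-i)+1$ and $\beta_i$ has height $2(q-i)+2$. Let $\bU$ be the alternation of order $2\ell+6$. For $a\in\Sigma$, let $\bT_a$ be the alternation of order $\ell$ with five additional points, arranged from left to right as follows.
\[
\begin{array}{l|ccccccc}
\text{point}&e_1&e_2&c_1&\alpha_1,\dots,\alpha_\ell&\beta_1,\dots,\beta_\ell&c_2&e_3\\\hline
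\text{height}&1.5&3.5&a+4.5&2\ell-1,\dots,3,1&2\ell,\dots,4,2&4.5&2.5
\end{array}
\]
The $\bT_a$ have the same size and are pairwise non-isomorphic.

Each $\bT_a$ is simple. Indeed, an interval with at least two points contains two horizontally consecutive points. The closed range between their heights contains two consecutive integers, so the interval contains some $\alpha_i$ and some $\beta_j$. It then contains $\alpha_\ell$ and $\beta_1$, which are the lowest and the highest point, and hence everything. The same argument shows that $\bU$ is simple. No $\bT_a$ embeds into $\bU$, because $e_1,e_2,c_1$ is increasing and $\bU$ is a union of two decreasing sequences.

A \emph{tile of type $a$} in a permutation $\bA$ is a set $t\subseteq A$ that induces $\bT_a$. We write $e_1(t),c_1(t),\dots$ for its points. The tile is \emph{initial} if $a=a_0$ and \emph{halting} if $a\in H$. Put $\tend(t)\coloneqq c_2(t)$ and
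\[
\core(t)\coloneqq\{v\in A\mid c_1(t)\leq v\leq c_2(t)\},\qquad
\spn(t)\coloneqq\{v\in A\mid e_1(t)\leq v\leq e_3(t)\}.
\]
We use two relations between tiles, which play the roles of $S$ and $P$.
\begin{itemize}
\item $t\to t'$ if $\tend(t)<\tend(t')$ and the core of each of the two tiles meets the span of the other.
\item $t\rightsquigarrow t'$ if $e_1(t)$ and $e_2(t)$ both lie in $\core(t')$.
\end{itemize}
A point $v$ is \emph{blocked} if it lies in the core of a tile, or $v\leq\tend(t)$ for an initial tile $t$, or $v\geq\tend(t)$ for a halting tile $t$. Otherwise $v$ is \emph{free}.

\paragraph{Encoding the machine.}
Let $\cD$ be the class of permutations in which all tiles $t,t',u,u'$ satisfy the following.
\begin{itemize}
\item[(D1)] If $t$ is initial and $t\to t'$, then $t'$ has type $a_1$ and $t'\rightsquigarrow t$.
\item[(D2)] Suppose that $t\to t'$ and $t\rightsquigarrow u$, where $t$ has type $a$ and $u$ has type $b$. Then $t'$ has type $\delta(a,b)$. If $\varepsilon(a,b)=0$, then $t'\rightsquigarrow u$. If $\varepsilon(a,b)=1$ and $u\to u'$, then $t'\rightsquigarrow u'$.
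\item[(D3)] If $t$ is initial and $t'$ is halting, then $\tend(t)<\tend(t')$.
\item[(D4)] If $t'$ is halting and $\tend(t')\in\core(t)$, then $t$ is halting.
\end{itemize}
Let $\cC$ consist of those members of $\cD$ in which at most one set induces $\bU$, and in which such a set, if it exists, is an interval of free points.

All relations between tiles used here are determined by comparing a point of one tile with the point $c_1$ or $c_2$ of the other. So $\cD$ and $\cC$ are defined by universal sentences, and a finite basis of $\cC$ can be computed from $\cM$ and $a_0a_1$. As $\bU$ contains no tiles, it belongs to $\cC$ and all its points are free.

\begin{claim}\label{cl:perm-halt}
If $\cM$ halts, then $\cC$ does not have the JEP.
\end{claim}

\begin{proof}
Let $n$ be least with $a_n\in H$. We build a permutation $\bA$ from disjoint sets $t_0,\dots,t_n$, where $t_i$ induces $\bT_{a_i}$ and lies entirely below $t_{i+1}$. Write $e_1^i,e_2^i,c_1^i,c_2^i,e_3^i$ for the five additional points of $t_i$, and $M_i$ for its other points, listed from left to right. Let $N_i$ list the pairs $e_1^je_2^j$ with $1\leq j\leq n$ and $p(j)=i$, by increasing $j$. The horizontal order of $\bA$ is
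\[
e_1^0\,e_2^0\;W_0\,W_1\cdots W_n\;c_2^n\,e_3^n,
\qquad\text{where}\quad
W_0=c_1^0\,M_0\,N_0,\quad W_i=c_1^i\,c_2^{i-1}\,e_3^{i-1}\,M_i\,N_i\quad(i\geq1).
\]
Since $p(j)<j$, this induces the required order on each $t_j$.

We first show that $\bA$ has no other tiles and does not embed $\bU$. Each of the five additional points moves up and to the right as $i$ grows; for $e_1$ and $e_2$ this holds because $p$ is non-decreasing. So a decreasing sequence has at most five points outside $M\coloneqq\bigcup_iM_i$. Its remaining points lie in a single $M_i$, since $M_i$ is below and to the left of $M_{i+1}$. Hence it has at most $2\ell+5$ points, and $\bU$ does not embed into $\bA$.

Let $t$ be any tile of $\bA$. Its points $\alpha_i$ form a decreasing sequence, and so do its points $\beta_i$. Since $\ell\geq12$, there are $i<j$ such that $\alpha_i,\beta_i,\beta_j\in M$. The points $\beta_i$ and $\beta_j$ lie in the same $M_q$. So does $\alpha_i$, which is vertically between them. As $M_q$ is horizontally convex, it contains $\alpha_\ell$ and $\beta_1$, the lowest and the highest point of $t$. As $t_q$ is vertically convex, it contains $t$. Both sets have the same size, so $t=t_q$.

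From the horizontal order we read off that $t_i\to t_j$ if and only if $j=i+1$, and that $t_j\rightsquigarrow t_i$ if and only if $j\geq1$ and $i=p(j)$. The only initial tile is $t_0$, the only halting tile is $t_n$, and $\tend(t_n)$ lies in no core other than that of $t_n$. Thus (D1)--(D4) hold, and $\bA\in\cC$.

We have $c_1^i<c_2^{i-1}$ for $1\leq i\leq n$. So in any permutation that extends $\bA$, every point is at most $\tend(t_0)$, or lies in the core of some $t_i$, or is at least $\tend(t_n)$. All its points are therefore blocked. Hence no member of $\cC$ embeds both $\bA$ and $\bU$.
\end{proof}

\paragraph{Constructing joint embeddings.}
We show that substitution at a free point is always safe, and that free points exist unless the machine halts.

\begin{claim}\label{cl:subst}
Let $\bA,\bB\in\cD$ be non-empty and let $v$ be free in $\bA$. Then $\bC\coloneqq\bA[v\coloneqq\bB]$ belongs to $\cD$, and every free point of $\bB$ is free in $\bC$.
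\end{claim}

\begin{proof}
By \eqref{eq:simple}, a tile $t$ of $\bC$ is either \emph{inner}, meaning that $t\subseteq B$, or \emph{outer}, meaning that $|t\cap B|\leq1$ and $\pi(t)$ is a tile of $\bA$ of the same type. The span of an inner tile is contained in $B$. Since $v$ is free and $\pi$ is weakly monotone, an outer tile $t$ has the following properties:
\begin{equation}\label{eq:outer}
\core(t)\cap B=\emptyset,\qquad \tend(t)<B\text{ if $t$ is initial},\qquad \tend(t)>B\text{ if $t$ is halting}.
\end{equation}
In particular, outer tiles block no point of $B$. So the free points of $\bB$ remain free.

None of the relations $t\to t'$, $t\rightsquigarrow t'$, and $\tend(t')\in\core(t)$ holds between an inner and an outer tile, in either order. Indeed, with one exception, each of them would make the core of the outer tile meet $B$. The exception is $t\rightsquigarrow t'$ with $t$ outer and $t'$ inner, which would put two points of $t$ into $B$.

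Between inner tiles, these relations and the order of ends are as in $\bB$. Between outer tiles, they are as between the images under $\pi$. This is because $c_1(t)$ and $c_2(t)$ lie outside $B$ for outer $t$, and $\pi$ preserves and reflects every comparison with a point outside $B$.

In an instance of (D1), (D2), or (D4), the hypotheses connect all tiles involved by these relations. So the tiles are all inner or all outer, and the instance is inherited from $\bB$ or $\bA$. The same applies to (D3) if both tiles are of the same kind. Otherwise (D3) follows from \eqref{eq:outer}.
\end{proof}

\begin{claim}\label{cl:free}
If $\cM$ does not halt, then every non-empty $\bA\in\cD$ has a free point.
\end{claim}

\begin{proof}
Suppose that all points are blocked. The leftmost point is strictly to the left of every core, so there is an initial tile. Let $t_0$ be an initial tile whose end is rightmost. We construct tiles $t_0\to t_1\to\cdots$ such that
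\begin{itemize}
\item $t_i$ has type $a_i$, and $t_i\rightsquigarrow t_{p(i)}$ if $i\geq1$;
\item $\tend(t_i)<\tend(t)$ for every halting tile $t$.
\end{itemize}
The ends of these tiles increase strictly, which contradicts the finiteness of $\bA$. For $i=0$, the second condition is (D3).

Given $t_0,\dots,t_i$, let $v$ be the point immediately to the right of $\tend(t_i)$. It exists and lies in $\spn(t_i)$, because $e_3(t_i)>\tend(t_i)$. By the choice of $t_0$, the point $v$ is to the right of the ends of all initial tiles. If $v\geq\tend(t)$ for a halting tile $t$, then $v=\tend(t)\in\core(t)$ by the second condition. Since $v$ is blocked, in every case there is a tile $t_{i+1}$ with $v\in\core(t_{i+1})$.

As $e_1(t_{i+1})<v$, we have
\[
e_1(t_{i+1})\leq\tend(t_i)<v\leq\tend(t_{i+1}).
\]
So $\tend(t_i)\in\core(t_i)\cap\spn(t_{i+1})$ and $v\in\spn(t_i)\cap\core(t_{i+1})$. Hence $t_i\to t_{i+1}$. For $i=0$, the first condition for $t_{i+1}$ follows from (D1). For $i\geq1$, it follows from (D2) with $u=t_{p(i)}$ and $u'=t_{p(i)+1}$, which is available since $p(i)<i$.

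The machine does not halt, so $t_{i+1}$ is not halting. The end of a halting tile is at least $v$, and by (D4) it does not lie in $\core(t_{i+1})$. It is therefore greater than $\tend(t_{i+1})$, which is the second condition.
\end{proof}

\begin{claim}\label{cl:perm-jep}
If $\cM$ does not halt, then $\cC$ has the JEP.
\end{claim}

\begin{proof}
Call $(\bA,v)$ \emph{good} if $\bA\in\cD$, the permutation $\bU$ does not embed into $\bA$, and $v$ is free in $\bA$. In this case $\bA[v\coloneqq\bU]\in\cC$. Indeed, by Claim~\ref{cl:subst} it belongs to $\cD$ and the substituted interval consists of free points. By \eqref{eq:simple}, no other set induces $\bU$.

Conversely, every non-empty $\bB\in\cC$ embeds into $\bA[v\coloneqq\bU]$ for some good pair $(\bA,v)$. If $\bU$ does not embed into $\bB$, take $\bA=\bB$ and use Claim~\ref{cl:free}. Otherwise, obtain $\bA$ by deleting all but one point $v$ of the unique set that induces $\bU$. This set is an interval of free points, so $(\bA,v)$ is good and $\bB\cong\bA[v\coloneqq\bU]$.

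It remains to embed $\bA_1[v_1\coloneqq\bU]$ and $\bA_2[v_2\coloneqq\bU]$ jointly, for good pairs $(\bA_1,v_1)$ and $(\bA_2,v_2)$. By Claim~\ref{cl:subst} and \eqref{eq:simple}, the pair $(\bA_1[v_1\coloneqq\bA_2],v_2)$ is good. Therefore
\[
\bigl(\bA_1[v_1\coloneqq\bA_2]\bigr)[v_2\coloneqq\bU]\;=\;\bA_1\bigl[v_1\coloneqq\bA_2[v_2\coloneqq\bU]\bigr]
\]
belongs to $\cC$. It embeds $\bA_2[v_2\coloneqq\bU]$. It also embeds $\bA_1[v_1\coloneqq\bU]$, because $\bU$ embeds into $\bA_2[v_2\coloneqq\bU]$.
\end{proof}

By Claims~\ref{cl:perm-halt} and~\ref{cl:perm-jep}, the class $\cC$ has the JEP if and only if $\cM$ does not halt. Lemma~\ref{lem:queue} completes the proof.
\end{proof}

The number of orders in Theorem~\ref{thm:perm} is optimal, since every class of finite linear orders has the JEP. By requiring additional orders to coincide with the first one, we obtain undecidability for every number $d\geq2$ of linear orders. The case $d=3$ is the theorem of~\cite{Bra21}.

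\section{Open Problems}

Our results do not settle the question from~\cite{BRS22} whether the \emph{amalgamation property} is decidable for universal Horn sentences. The strongest lower bound we know of is 2\textsc{ExpTime}-hardness, due to Rydval~\cite{Ryd26}. The methods above do not apply directly, since the amalgamation property is decidable over binary signatures (see~\cite{BRS22}).

Theorem~\ref{thm:graphs} uses a fixed number of clauses, which we have not tried to minimize. The basis in Theorem~\ref{thm:perm} grows with the machine.

\begin{question}
What is the least number of Horn clauses, in addition to the axioms of graphs, for which the JEP is undecidable? Is the JEP undecidable for permutation classes with a bounded number of basis elements?
\end{question}

\end{document}
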